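\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\x}{\mathbf{x}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}[1]{\mathsf{b}_{\x}^{(#1)}}
\newcommand{\fc}{\mathsf{p}_{\x}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Morse--Hedlund theorem for binomial complexities\\ and a dichotomy for primitive morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $k$-binomial complexity of an infinite word counts its factors of length $n$, two factors being identified when they have the same subwords of length at most $k$ with the same multiplicities. For generalized Thue--Morse words these functions are bounded for every $k$. For Sturmian words and the Tribonacci word they equal the factor complexity as soon as $k\geqslant 2$.

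We show that this contrast reflects a general law. For every infinite word over a finite alphabet, if the $(k+6)$-binomial complexity is $o(n)$, then the $k$-binomial complexity is bounded. For a fixed point of any primitive morphism, either all binomial complexities are bounded or all but finitely many are $\Theta(n)$, and a rank computation tells which. If the incidence matrix is invertible, some binomial complexity is equal to the factor complexity. In particular, every aperiodic fixed point of a primitive binary morphism either has all its binomial complexities bounded, or has one equal to its factor complexity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\x=x_0x_1x_2\cdots$ be an infinite word over a finite alphabet $\A$. We write $\x[i,j)=x_i\cdots x_{j-1}$, and $\fc(n)$ for the number of factors of $\x$ of length $n$. The theorem of Morse and Hedlund \cite{MH} says that $\fc$ is either bounded or at least linear. This gap usually disappears when factors are counted up to an equivalence. For instance, the abelian complexity of the period-doubling word is unbounded but $O(\log n)$; see \cite{KSZ}. We prove that the gap reappears for the binomial complexities of Rigo and Salimov \cite{RS}, when they are considered together. We then determine on which side of the gap each primitive morphism lies.

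\begin{definition}
For finite words $u$ and $w$, let $\binom uw$ be the number of occurrences of $w$ as a subsequence of $u$. We write $u\sim_k v$, and call $u$ and $v$ \emph{$k$-binomially equivalent}, if $\binom uw=\binom vw$ whenever $|w|\leqslant k$. The \emph{$k$-binomial complexity} $\bc k(n)$ is the number of $\sim_k$-classes of factors of $\x$ of length $n$.
\end{definition}

Thus $\bc1$ is the abelian complexity, and $\bc1\leqslant\bc2\leqslant\cdots\leqslant\fc$. The \emph{incidence matrix} $M$ of a morphism $\sigma\colon\A^*\to\A^*$ has entries $M_{b,a}=|\sigma(a)|_b$. The morphism is \emph{primitive} if some power of $M$ is positive, and \emph{Parikh-collinear} if $M$ has rank one.

\subsection{Previously known results on binomial complexities}

Two opposite behaviors have been observed. The first is boundedness.

\begin{theorem}[{\cite{RS}, \cite[Cor.~3.6]{RSW}}]
If $\x$ is a fixed point of a Parikh-collinear morphism, then $\bc k$ is bounded for every $k$.
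\end{theorem}

Exact values were found for the Thue--Morse word by Lejeune, Leroy and Rigo \cite{LLR}. For its $m$-letter generalizations they were found by L\"u, Chen, Wen and Wu \cite{LCWW} when $k=2$, and by Golafshan, Rigo and Whiteland \cite{GRW} for all $k$. The last paper is our starting point. Its method is to desubstitute two equivalent factors and compare what is left at their ends.

The second behavior is the equality $\bc k=\fc$. It holds with $k=2$ for Sturmian words \cite{RS} and, by a computer-assisted proof, for the Tribonacci word \cite{LRR}. It holds for some $k$ for images of Sturmian words under powers of the Thue--Morse morphism \cite{RSW}. Vivion \cite{V} recently obtained it with $k=2$ for $1$-balanced words, hypercubic billiard words and other relatives of Sturmian words. These results concern particular families. We know of no earlier gap theorem for binomial complexities, and of no earlier determination of their growth for general primitive morphisms.

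\subsection{Main results}

The first result needs no hypothesis on the word.

\begin{theorem}\label{thm:gap}
Let $\x$ be an infinite word over a finite alphabet and let $k\geqslant1$. If $\bc{k+6}(n)=o(n)$, then $\bc k$ is bounded. Hence either $\bc k$ is bounded for every $k$, or
\[
\limsup_{n\to\infty}\frac{\bc k(n)}n>0\qquad\text{for all large enough }k.
\]
\end{theorem}

Sturmian words show that the linear threshold is the right one. The period-doubling word shows that some increase of the order $k$ is necessary.

Now let $\x$ be an aperiodic fixed point of a primitive morphism $\sigma$ on $d$ letters.

\begin{definition}
The \emph{letter graph} $\Gamma$ has one directed edge for each letter. Its vertices are obtained by identifying the end of $a$ with the start of $b$ whenever $ab$ is a factor of $\x$. Its \emph{cycle space} $\cZ\subseteq\R^{\A}$ consists of the vectors whose incoming and outgoing sums agree at every vertex. We put
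\[
r(\sigma)=\dim M^d\cZ .
\]
\end{definition}

The graph is the uncollared complex of Anderson and Putnam \cite{AP}. Since $\sigma$ maps closed walks to closed walks, $M\cZ\subseteq\cZ$. So $r(\sigma)$ is the number of non-zero eigenvalues of $M$ on $\cZ$, counted with multiplicity. As $\cZ$ contains a non-zero non-negative vector, $1\leqslant r(\sigma)\leqslant\dim\cZ$.

\begin{theorem}\label{thm:dich}
Let $\x$ be an aperiodic fixed point of a primitive morphism $\sigma$.
\begin{enumerate}
\item If $r(\sigma)=1$, then $\bc k$ is bounded for every $k$.
\item If $r(\sigma)\geqslant2$, then $\bc k(n)=\Theta(n)$ for all large enough $k$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:equal}
Let $\x$ be an aperiodic fixed point of a primitive morphism $\sigma$. If $M$ is invertible on $\cZ$, in particular if $\det M\neq0$, then there is a $k$ such that no two distinct factors of $\x$ are $k$-binomially equivalent. That is, $\bc k=\fc$.
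\end{theorem}

A non-zero singular $2\times2$ matrix has rank one, so the binary case is settled.

\begin{corollary}
Let $\x$ be an aperiodic fixed point of a primitive binary morphism. If $\det M=0$, then $\bc k$ is bounded for every $k$. Otherwise $\bc k=\fc$ for some $k$.
\end{corollary}

\begin{example}
Generalized Thue--Morse morphisms have $r(\sigma)=1$. Theorem~\ref{thm:equal} applies to the period-doubling word, to all $m$-bonacci words, and to the fixed points of all irreducible Pisot morphisms on at least two letters. It also applies to the four-letter Rudin--Shapiro morphism $a\mapsto ab$, $b\mapsto ac$, $c\mapsto db$, $d\mapsto dc$. There $\ker M$ is spanned by $(1,-1,-1,1)$, which lies outside $\cZ=\{z : z_a+z_d=z_b+z_c\}$.
\end{example}

\begin{example}
On three letters, $r(\sigma)\geqslant2$ does not force equality. Let $\sigma\colon0\mapsto012$, $1\mapsto102$, $2\mapsto0$. The eigenvalues of $M$ are $0$ and $1\pm\sqrt2$. The space $\cZ$ is rational and contains the frequency vector, so $r(\sigma)=2$. On the other hand, $u\sim_nv$ implies $uv\sim_{n+1}vu$. By induction, the distinct factors $\sigma^n(0)$ and $\sigma^n(1)$ are $n$-binomially equivalent for every $n$.
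\end{example}

Three questions are left open. We do not know the least constant that can replace $6$ in Theorem~\ref{thm:gap}. The proofs of Theorems~\ref{thm:dich} and~\ref{thm:equal} use compactness and give no explicit $k$. When $1<r(\sigma)<\dim\cZ$, we obtain the order of growth but do not decide whether $\bc k=\fc$ for some $k$.

\section{Key Ideas of the Proofs}

The $\sim_k$-class of a word determines sums over its positions with polynomial weights. We choose weights that vanish to high order at both ends of the word. Such a sum changes smoothly when the word slides along $\x$, so it can be studied by analysis.

For Theorem~\ref{thm:gap}, we look for a scale $n$ at which one of these sums is strictly monotone on a number of consecutive positions proportional to $n$. This gives linearly many classes. If no such scale exists, the underlying sequence has bounded discrepancy and a rational mean (Section~\ref{sec:moments}). The argument is of the type used in regularity theory since Campanato \cite{Ca}. Section~\ref{sec:gap} applies it to subwords of length $1,2,\dots,k$ in turn.

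For a primitive morphism, we replace each letter by a distribution in such a way that $\sigma$ acts by an exact change of scale (Section~\ref{sec:distr}). These are refinable distributions in the sense of subdivision theory \cite{CDM}. They are related to the fractal functions of Dumont and Thomas \cite{DT}, to Bufetov's finitely additive measures \cite{Bu}, and to the resonant distributions of Faure, Gou\"ezel and Lanneau \cite{FGL}. If $r(\sigma)\geqslant2$ they detect small shifts, which gives Theorem~\ref{thm:dich} (Section~\ref{sec:shift}). If $M$ is invertible on $\cZ$ they determine the letters (Section~\ref{sec:rigid}). Two equivalent factors must then agree except near their ends. A second change of scale, at one end, excludes this as well (Section~\ref{sec:equal}).

\section{Preliminary Results}\label{sec:prelim}

Say that a function on $\A^*$ has \emph{order at most $k$} if it is a linear combination of the functions $u\mapsto\binom uw$ with $|w|\leqslant k$. Such a function is constant on $\sim_k$-classes. Additive functions, such as the length, have order at most $1$.

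\begin{lemma}[{see \cite[Ch.~6]{Lo}}]\label{lem:order}
A product of functions of orders at most $j$ and $k$ has order at most $j+k$. If $g$ has order at most $k$ and $a\in\A$, then $u\mapsto\sum_{u=paq}g(p)$ has order at most $k+1$.
\end{lemma}

The first assertion comes from the infiltration product, and the second from $\sum_{u=paq}\binom pw=\binom u{wa}$.

Let $I$ be the ideal of series without constant term in $\mathbb Q\la\!\la X_a:a\in\A\ra\!\ra$. The \emph{Magnus series} of $u=a_1\cdots a_n$ is
\[
[u]=(1+X_{a_1})\cdots(1+X_{a_n}).
\]
Its coefficients are the numbers $\binom uw$, so $u\sim_kv$ exactly when $[u]\equiv[v]\pmod{I^{k+1}}$. The map $u\mapsto[u]$ extends to the free group on $\A$, and sends the term $\gamma_{k+1}$ of the lower central series into $1+I^{k+1}$; see \cite{MKS}.

\section{Counting the Moments of a Bounded Sequence}\label{sec:moments}

For a sequence $f\colon\mathbb N\to\mathbb Q$, let $\mathsf m_f(n)$ be the number of distinct vectors
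\[
\Bigl(\sum_{t=0}^{n-1}f(i+t)\,t^a\Bigr)_{0\leqslant a\leqslant6},\qquad i\geqslant0 .
\]

\begin{proposition}\label{pro:moments}
If $f$ takes finitely many values and $\mathsf m_f(n)=o(n)$, then there is a rational $\beta$ such that $\sum_{s<t}f(s)-\beta t$ takes finitely many values.
\end{proposition}

\begin{proof}
We may assume that $f$ is integer-valued. Extend it to $[0,\infty)$ by $f(y)=f(\lfloor y\rfloor)$. For a polynomial $Q$ of degree at most $6$ and integers $i,n$, the integral $\int_0^nf(i+z)Q(z)\,dz$ is determined by the above vector.

Put $F(y)=\int_0^yf$, and choose $H$ with $H''=F$. Below, \emph{cubic} means a polynomial of degree at most $3$. Define
\[
E(L)=\sup_{y\geqslant0}\ \min_{P\text{ cubic}}\ \max_{[y,y+L]}|H-P| .
\]
This function is non-decreasing, and $E(L)\leqslant\|f\|_\infty L^3$. We use the equivalence of norms on cubics in the following form. If a cubic is at most $\varepsilon$ in absolute value on an interval of length $L$, then its $a$-th derivative is $O(\varepsilon L^{-a})$ within distance $3L$ of that interval.

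\medskip
\textbf{First, assume that $E(L)=O(\sqrt L)$ for $L\geqslant1$.}
Let $P_{y,m}$ be a best cubic approximation of $H$ on $[y,y+2^m]$. For $a=1,2,3$, uniformly in $y$,
\[
P_{y,m+1}^{(a)}(y)-P_{y,m}^{(a)}(y)=O\bigl(2^{m(1/2-a)}\bigr).
\]
Hence $P'_{y,m}$ converges to a polynomial $Q_y$ of degree at most $2$, and $Q_y(y)=P'_{y,0}(y)+O(1)$. Comparing $P_{y,0}$ with the Taylor polynomial of $H$ of degree $2$ at $y$ gives $P'_{y,0}(y)=H'(y)+O(1)$. For $2^m\geqslant2y$, the cubics $P_{y,m}$ and $P_{0,m}$ differ by $O(2^{m/2})$ on $[y,2^m]$. So their derivatives of orders $1,2,3$ at $y$ differ by $o(1)$, and $Q_y=Q_0$.

Thus $G=H'-Q_0$ is bounded. Write $Q_0'(y)=\beta y+c$. Since $G''=f-\beta$ is bounded too, so is $G'(y)=F(y)-\beta y-c$. If $\beta$ is rational, we are done. Otherwise, use the identity
\[
\int_0^nf(i+z)(n-z)\,dz=\frac{\beta n^2}2+G(i+n)-G(i)-nG'(i).
\]
If $i$ and $i'$ give the same vector of moments, it shows that $G'(i)-G'(i')=O(1/n)$. But the numbers $G'(i)\equiv-\beta i-c\pmod1$ are dense modulo $1$. So $\mathsf m_f(n)$ is at least a constant times $n$, a contradiction.

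\medskip
\textbf{Second, assume that $E(L)/\sqrt L$ is unbounded for $L\geqslant1$.}
We show that this is impossible. By nearly maximizing $E(L)/\sqrt L$ over longer and longer initial ranges, we find arbitrarily large $L$ such that
\begin{equation}\label{eq:regular}
E(\varepsilon L)\leqslant2\sqrt\varepsilon\,E(L)\qquad(0<\varepsilon\leqslant1).
\end{equation}
For each such $L$, choose an interval $[y_0,y_0+L]$ on which the best cubic approximation $P$ has error at least $E(L)/2$. Put
\[
H_L(y)=\frac{(H-P)(y_0+Ly)}{E(L)},\qquad0\leqslant y\leqslant3 .
\]
Comparing best approximations on the overlapping intervals $[j/2,j/2+1]$ shows that the functions $H_L$ are uniformly bounded. By \eqref{eq:regular}, they lie within $2\sqrt\varepsilon$ of the finite-dimensional space of piecewise cubic functions on a fixed partition of mesh $\varepsilon$. So they form a totally bounded set, and a subsequence converges uniformly to a continuous function $H_\infty$. On $[0,1]$, this limit is at distance at least $1/2$ from every cubic.

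For $0<\tau\leqslant1$, let $\varphi_\tau(z)=z^3(\tau-z)^3$ on $[0,\tau]$ and $\varphi_\tau=0$ elsewhere. Its fourth derivative, in the sense of distributions, is a finite signed measure $\nu_\tau$. For $K\in C[0,3]$ and $0<y<2$, put
\[
T_\tau K(y)=\int K(y+z)\,d\nu_\tau(z).
\]
This is jointly continuous in $\tau$, $K$ and $y$. Suppose that $T_\tau H_\infty(y)=0$ for all $\tau$ and $y$. Then every mollification $K$ of $H_\infty$ satisfies $\int K^{(4)}(y+z)\varphi_\tau(z)\,dz=0$ on a slightly smaller range of $y$. Letting $\tau\to0$ gives $K^{(4)}=0$ there. So $H_\infty$ is cubic on $(0,2)$, which is false.

We can therefore fix $\tau$ and a compact interval $B\subset(0,2)$ of positive length on which $T_\tau H_\infty$ does not vanish. Let $n=\lfloor\tau L\rfloor$ and
\[
S(y)=\int f\bigl(y_0+L(y+z)\bigr)\,\varphi_{n/L}(z)\,dz .
\]
Integration by parts gives $S'=E(L)L^{-3}\,T_{n/L}H_L$. Hence $S$ is strictly monotone on $B$ for all large $L$ in our subsequence. When $i=y_0+Ly$ is an integer, $S(y)$ is determined by the vector of moments at $i$. So $\mathsf m_f(n)\geqslant|B|L-1\geqslant|B|n-1$ for infinitely many $n$, a contradiction.
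\end{proof}

\section{The Gap Between Bounded and Linear Growth}\label{sec:gap}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume that $\bc{k+6}(n)=o(n)$. We prove the following statement by induction on $j\leqslant k$.
\begin{quote}
$(\mathrm H_j)$ There is $Y\in I$ such that the series $g_t=\exp(-tY)\,\bigl[\x[0,t)\bigr]$, $t\geqslant0$, take finitely many values modulo $I^{j+1}$.
\end{quote}
For any $Y$ we have
\begin{equation}\label{eq:cocycle}
g_{i+t}=\exp(-tY)\,g_i\,\bigl[\x[i,i+t)\bigr].
\end{equation}
So $\bigl[\x[i,i+n)\bigr]=g_i^{-1}\exp(nY)g_{i+n}$, and $(\mathrm H_k)$ implies that $\bc k$ is bounded.

Statement $(\mathrm H_0)$ is trivial. Let $Y$ satisfy $(\mathrm H_{j-1})$. Modulo $I^{j+1}$, write $g_t=h_t+F_t$, where $h_t$ collects the terms of degree less than $j$ and $F_t$ is homogeneous of degree $j$. The $h_t$ take finitely many values, say $\kappa$ values. By \eqref{eq:cocycle},
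\begin{equation}\label{eq:increment}
F_{i+t}-F_i\ \text{ is the part of degree $j$ of }\ \exp(-|w|Y)\,h_i\,[w],\qquad w=\x[i,i+t).
\end{equation}
Fix a monomial of degree $j$. Let $F(t)$ be its coefficient in $F_t$, and let $f(t)=F(t+1)-F(t)$. Then $F(0)=0$, and by \eqref{eq:increment} the sequence $f$ takes finitely many rational values.

The coefficients of degree $a$ in $\exp(-|w|Y)$ are polynomials in $|w|$ of degree at most $a$. So by \eqref{eq:increment} and Lemma~\ref{lem:order}, once $h_i$ is fixed, $F(i+t)-F(i)$ is a function of $\x[i,i+t)$ of order at most $j$. Summation by parts gives
\[
\sum_{t<n}f(i+t)t^a=\bigl(F(i+n)-F(i)\bigr)(n-1)^a-\sum_{t<n}\bigl(F(i+t)-F(i)\bigr)\bigl(t^a-(t-1)^a\bigr).
\]
For $a\leqslant6$, Lemma~\ref{lem:order} shows that the right-hand side is a function of $\x[i,i+n)$ of order at most $j+6$, again once $h_i$ is fixed. Hence
\[
\mathsf m_f(n)\leqslant\kappa\,\bc{j+6}(n)=o(n).
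\]

Apply Proposition~\ref{pro:moments} to every monomial of degree $j$. We get a homogeneous $\beta$ of degree $j$, with rational coefficients, such that $F_t-t\beta$ takes finitely many values. Replacing $Y$ by $Y+\beta$ replaces $g_t$ by $g_t-t\beta$ modulo $I^{j+1}$. This proves $(\mathrm H_j)$.
\end{proof}

\section{Self-Similar Distributions Attached to a Morphism}\label{sec:distr}

From now on, $\x$ is an aperiodic fixed point of a primitive morphism $\sigma$. It is uniformly recurrent and $\fc(n)=O(n)$; see \cite{Q}. Let $\lambda>1$ be the Perron eigenvalue of $M$. A left Perron eigenvector gives an additive function $\ell$ on $\A^*$ with $\ell(a)\geqslant1$ for every letter, and $\ell(\sigma(u))=\lambda\ell(u)$.

\subsection{Distributions of finite words}

Suppose that each letter $a$ is given a continuous linear map $D_a$ on $C^J[0,\ell(a)]$. For a word $u$ and a function $\varphi$ of class $C^J$, we set
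\[
\la D_u,\varphi\ra=\sum_{u=paq}\la D_a,\varphi(\ell(p)+\cdot)\ra .
\]
If $Q$ is a polynomial of degree less than $k$, so is $y\mapsto\la D_a,Q(y+\cdot)\ra$. By Lemma~\ref{lem:order},
\begin{equation}\label{eq:kills}
u\sim_kv\quad\Longrightarrow\quad\la D_u,Q\ra=\la D_v,Q\ra\ \text{ whenever }\deg Q<k .
\end{equation}

\begin{lemma}\label{lem:D}
There are integers $J,e\geqslant1$, an invertible $e\times e$ matrix $C$, and continuous linear maps $D_a\colon C^J[0,\ell(a)]\to\mathbb C^e$ such that
\begin{enumerate}
\item $\la D_{\sigma(u)},\varphi\ra=C\la D_u,\varphi(\lambda\,\cdot)\ra$ for all $u$ and $\varphi$;
\item the $e\times d$ matrix $\Phi$ with columns $\la D_a,1\ra$ has the same kernel as $M^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be the least modulus of a non-zero eigenvalue of $M$, and choose $J$ with $\lambda^{1-J}<\rho$. On the Banach space $\mathcal B=\bigoplus_aC^J[0,\ell(a)]^*$ of scalar families $D=(D_a)_a$, define an operator $K$ by
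\[
\la(KD)_a,\varphi\ra=\la D_{\sigma(a)},\varphi(\cdot/\lambda)\ra .
\]
Then $K^n$ is given by the same formula with $\sigma^n$ and $\lambda^n$.

Let $\mathcal B_0$ consist of the families that annihilate all polynomials of degree less than $J$. This subspace is closed, $K$-invariant and of finite codimension. For $D\in\mathcal B_0$, Taylor's formula gives $\la D_b,\psi\ra=O(\|D\|\,\|\psi^{(J)}\|_\infty)$. Since $|\sigma^n(a)|=O(\lambda^n)$, the norm of $K^n$ on $\mathcal B_0$ is $O(\lambda^{n(1-J)})$.

So $K$ has finitely many spectral values of modulus greater than $\lambda^{1-J}$. The spectral projection for those of modulus at least $\rho$ vanishes on $\mathcal B_0$. Hence its range $\mathcal E$ is finite-dimensional, and $K$ is invertible on $\mathcal E$.

The map $\pi(D)=(\la D_a,1\ra)_a$ sends $\mathcal B$ onto the space of row vectors, and $\pi(KD)=\pi(D)M$. It therefore intertwines the spectral projections, and maps $\mathcal E$ onto the row space of $M^d$. Take the members of a basis of $\mathcal E$ as the $e$ coordinates of $(D_a)_a$, and let $C$ express the action of $K$ on this basis.
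\end{proof}

\subsection{Distributions of tilings}

A \emph{tile} $(a,y)$ is the interval $[y,y+\ell(a)]$ labeled by the letter $a$. Let $\Omega$ be the set of tilings of $\R$ in which every finite block of consecutive labels is a factor of $\x$. We write $U+\eta$ for a translate of $U$. Two tilings \emph{agree on} an interval if they have the same tiles meeting it. We have $U_i\to U$ if there are $\varepsilon_i\to0$ such that, on each bounded interval, $U_i+\varepsilon_i$ agrees with $U$ for all large $i$. The space $\Omega$ is compact and contains no periodic tiling.

The tiling $\sigma U$ is obtained by dilating $U$ by $\lambda$ and subdividing each tile according to $\sigma$. By the recognizability theorem \cite{Mo,So}, the map $\sigma\colon\Omega\to\Omega$ is a homeomorphism.

For a compactly supported $\varphi$ of class $C^J$, put
\[
\la D_U,\varphi\ra=\sum_{(a,y)\in U}\la D_a,\varphi(y+\cdot)\ra .
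\]
The following properties are immediate from the definition and Lemma~\ref{lem:D}.
\begin{itemize}
\item[(D1)] For $\varphi$ supported in a fixed bounded interval, $\la D_U,\varphi\ra=O(\|\varphi\|_{C^J})$ uniformly in $U$, and $\la D_U,\varphi\ra$ is jointly continuous in $U$ and $\varphi$.
\item[(D2)] A tile on which $\varphi$ vanishes does not contribute to $\la D_U,\varphi\ra$.
\item[(D3)] $\la D_{\sigma^nU},\varphi\ra=C^n\la D_U,\varphi(\lambda^n\cdot)\ra$ and $\la D_{U+\eta},\varphi\ra=\la D_U,\varphi(\cdot+\eta)\ra$.
\end{itemize}

\begin{lemma}\label{lem:nonconst}
Assume that $r(\sigma)\geqslant2$.
\begin{enumerate}
\item No distribution $D_U$ is constant on a non-empty open interval.
\item There is $\varepsilon_0>0$ such that, for all $U\in\Omega$ and $0<|\eta|<\varepsilon_0$, the distributions $D_U$ and $D_{U+\eta}$ differ on every open interval of length $1$.
\end{enumerate}
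\end{lemma}

\begin{proof}
Suppose that $D_U$ is constant on an open interval. By (D3) we may replace $U$ by $\sigma^nU$, and so assume that the interval contains an occurrence of every factor of length $2$. Let $c$ be the constant value. For each letter $a$, the distribution $D_a-c\,\mathbf 1_{[0,\ell(a)]}$ is supported at the points $0$ and $\ell(a)$. Let $\alpha_a$ and $\omega_a$ be the values of its two parts on the function $1$. If $ab$ is a factor, the parts meeting at the common endpoint cancel, so $\omega_a+\alpha_b=0$.

Hence there is a function $h$ on the vertices of $\Gamma$, equal to $\omega_a$ at the end of $a$ and to $-\alpha_a$ at its start. It satisfies
\[
\la D_a,1\ra=c\,\ell(a)+h(\text{end of }a)-h(\text{start of }a).
\]
For $z\in\cZ$ we get $\Phi z=c\sum_az_a\ell(a)$. Since $\ker\Phi=\ker M^d$, this gives $r(\sigma)\leqslant1$, a contradiction.

If the second assertion fails, then after translating we find $U_i\to U$ and non-zero $\eta_i\to0$ with $D_{U_i}=D_{U_i+\eta_i}$ on $(0,1)$. For smooth $\psi$ with compact support in $(0,1)$,
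\[
0=\bigl\la D_{U_i},(\psi(\cdot+\eta_i)-\psi)/\eta_i\bigr\ra\longrightarrow\la D_U,\psi'\ra .
\]
So $D_U$ is constant on $(0,1)$, contrary to the first assertion.
\end{proof}

\section{Discerning Shifted Factors}\label{sec:shift}

We first bring a pair of factors to unit scale. Let $u\sim_kv$ be distinct factors, with $k\geqslant1$. Write
\[
\ell(u)=\ell(v)=\lambda^NL,\qquad N\in\mathbb N,\quad1\leqslant L<\lambda .
\]
Choose $U,V\in\Omega$ such that $u$ occupies $[0,\lambda^NL]$ in $\sigma^NU$, and $v$ occupies the same interval in $\sigma^NV$.

A \emph{weight} is a function that vanishes outside $[0,L]$ and coincides on $[0,L]$ with a polynomial divisible by $y^{J+3}(L-y)^{J+3}$. Weights are of class $C^{J+2}$. By (D2), (D3) and \eqref{eq:kills},
\begin{equation}\label{eq:weight}
\la D_U-D_V,\varphi\ra=0\quad\text{for every weight $\varphi$ of degree less than $k$.}
\end{equation}

Suppose in addition that $u=pwq$ and $v=p'wq'$. Define the \emph{margin} $\theta$ and the \emph{offset} $\eta$ by
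\[
\theta=\lambda^{-N}\max\{\ell(p),\ell(p'),\ell(q),\ell(q')\},\qquad\eta=\lambda^{-N}\bigl(\ell(p)-\ell(p')\bigr).
\]
Then $\theta>0$ and $|\eta|\leqslant\theta$. The word $w$ occupies the same interval in $\sigma^NU$ and in $\sigma^N(V+\eta)$. Therefore
\begin{equation}\label{eq:middle}
\la D_U-D_{V+\eta},\psi\ra=0\quad\text{if $\psi$ is supported in }[\theta,L-\theta].
\end{equation}
For weights of degree less than $k$, we can also rewrite \eqref{eq:weight} as
\begin{equation}\label{eq:star}
\la D_U-D_{V+\eta},\varphi\ra=\la D_V,\varphi-\varphi(\cdot+\eta)\ra .
\end{equation}

We shall work with sequences of such pairs, omitting the index when no confusion can arise. We also fix a smooth function $\chi$, equal to $1$ on $(-\infty,2\lambda]$ and to $0$ on $[3\lambda,\infty)$.

\begin{proposition}\label{pro:shift}
Assume that $r(\sigma)\geqslant2$. Consider a sequence of pairs of distinct factors $pwq\sim_kp'wq'$ along which $k\to\infty$ and $\theta\to0$. Then, for every $c>0$, we eventually have $|\eta|<\theta^c$.
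\end{proposition}

\begin{proof}
Otherwise, pass to a subsequence on which $|\eta|\geqslant\theta^c$, $V\to V_\infty$ and $L\to L_\infty$. Fix an integer $m>J+c+3$ and a polynomial $Q$. Let $\varphi$ be the weight $y^m(L-y)^mQ(y)$. The function
\[
\varphi(y)\bigl(\chi(y/\theta)+\chi((L-y)/\theta)\bigr)
\]
has $C^J$-norm $O(\theta^{m-J})$, and it differs from $\varphi$ by a function supported in $[\theta,L-\theta]$. By \eqref{eq:middle} and (D1), the left-hand side of \eqref{eq:star} is $O(\theta^{m-J})=o(\eta)$. The right-hand side is $-\eta\la D_V,\varphi'\ra+O(\eta^2)$. Dividing by $\eta$ and taking the limit gives
\[
\la D_{V_\infty},\varphi_\infty'\ra=0,\qquad\text{where }\varphi_\infty=y^m(L_\infty-y)^mQ(y)\,\mathbf 1_{[0,L_\infty]} .
\]
This holds for every $Q$. By the Weierstrass theorem, such functions approximate in the $C^{J+1}$-norm every smooth function with compact support in $(0,L_\infty)$. So $D_{V_\infty}$ is constant on $(0,L_\infty)$, contrary to Lemma~\ref{lem:nonconst}.
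\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
\textbf{First, assume that $r(\sigma)\geqslant2$.}
We claim that there are $k$ and $\delta>0$ such that, for every $n\geqslant1$, the factors $\x[i,i+n)$ with $0\leqslant i\leqslant\delta n$ lie in distinct $\sim_k$-classes. Together with $\fc(n)=O(n)$, this proves the second assertion.

If the claim fails, then for every $k$ there are $n$ and $i<i'\leqslant n/k$ with $\x[i,i+n)\sim_k\x[i',i'+n)$. The powers occurring in an aperiodic fixed point of a primitive morphism have bounded exponent \cite{Mo}, so these two factors are distinct when $k$ is large. They have the form $pw$ and $wq'$, where $p=\x[i,i')$ and $\ell(p)=\ell(q')$. Hence $\eta=\theta\to0$ as $k\to\infty$. This contradicts Proposition~\ref{pro:shift} with $c=1$.

\medskip
\textbf{Second, assume that $r(\sigma)=1$.}
Fix $k$. Let $G$ be the fundamental group of $\Gamma$ based at the start of $x_0$, viewed as a subgroup of the free group on $\A$. It is free, and it is invariant under $\sigma$ because $\sigma(x_0)$ begins with $x_0$. Its abelianization tensored with $\R$ is $\cZ$, on which $\sigma$ acts by $M$.

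Let $\mathfrak n$ be the real Malcev Lie algebra of $G/\gamma_{k+1}G$. Its graded pieces are the spaces of Lie elements in $\cZ^{\otimes j}$, for $1\leqslant j\leqslant k$. Since $M^d\cZ$ is a line, $(M^d\cZ)^{\otimes j}$ contains no non-zero Lie element when $j\geqslant2$. So $\sigma$ acts nilpotently on all graded pieces but the first, and some power $\sigma^m$ has rank one on $\mathfrak n$.

The Magnus series modulo $I^{k+1}$ factors through $G/\gamma_{k+1}G$. Consequently the elements $\log[\sigma^m(w)]$, $w\in G$, lie on one line modulo $I^{k+1}$. Comparing terms of degree one, we find a fixed $Y$ such that
\[
[\sigma^m(w)]\equiv\exp\bigl(|\sigma^m(w)|\,Y\bigr)\pmod{I^{k+1}}\qquad(w\in G\cap\A^*).
\]
Now $\x=\sigma^m(\x)$, the letter $x_0$ occurs with bounded gaps, and $\x[i,j)\in G$ whenever $x_i=x_j=x_0$. So every long factor has the form $p\,\sigma^m(w)\,q$, with $w\in G\cap\A^*$ and with $p,q$ of bounded length. Its $\sim_k$-class is determined by $p$, $q$ and its length. Hence $\bc k$ is bounded.
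\end{proof}

\section{Recognizing a Tiling from Its Distribution}\label{sec:rigid}

In the last two sections, we assume that $M$ is invertible on $\cZ$. The graph $\Gamma$ is strongly connected, and it is not a single cycle because $\x$ is aperiodic. So $r(\sigma)=\dim\cZ\geqslant2$, and Lemma~\ref{lem:nonconst} and Proposition~\ref{pro:shift} apply.

\begin{lemma}\label{lem:global}
If $D_U=D_V$ on $\R$, then $U=V$.
\end{lemma}

\begin{proof}
For each letter $a$, let
\[
\mu_a=\sum_{(a,y)\in U}\delta_y-\sum_{(a,y)\in V}\delta_y .
\]
The hypothesis reads $\sum_aD_a*\mu_a=0$. Moreover, for every vertex $s$ of $\Gamma$,
\[
\sum_{a\text{ ends at }s}\delta_{\ell(a)}*\mu_a-\sum_{a\text{ starts at }s}\mu_a=0,
\]
since the right endpoint of each tile is the left endpoint of the next one.

These convolution equations have coefficients with compact support. The matrix of the values of the coefficients on the function $1$ has kernel $\ker M^d\cap(\cZ\otimes\mathbb C)=\{0\}$. Choose $d$ equations for which this matrix is invertible, and apply Cramer's rule in the convolution algebra. We get a non-zero distribution $\Delta$, independent of $U$ and $V$, such that $\Delta*\mu_a=0$ for all $a$. It is supported in $[0,R]$, where $R=\sum_a\ell(a)$.

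\medskip\noindent\emph{Claim.} Let $\nu$ be a signed measure with locally finite support such that $\Delta*\nu=0$. If $\nu$ vanishes on an open interval of length greater than $R$, then $\nu=0$.

\smallskip
Suppose that $y$ is the first atom of $\nu$ to the right of the interval. In a small neighborhood of $y+\min\operatorname{supp}\Delta$, no other atom contributes to $\Delta*\nu$, so $\Delta*\nu\neq0$. Atoms to the left are excluded in the same way, using $\max\operatorname{supp}\Delta$. This proves the claim.

\medskip
If $U$ and $V$ have a common tile, then $\sigma^nU$ and $\sigma^nV$ agree on a long interval when $n$ is large. Their distributions are equal by (D3). The claim gives $\sigma^nU=\sigma^nV$, hence $U=V$. It remains to exclude the case where $U$ and $V$ have no common tile. In that case $U$ can be read from the positive parts of the measures $\mu_a$.

For an endpoint $y$ of a tile of $U$, call \emph{picture at $y$} the pair formed by the tiles of $U-y$ and the tiles of $V-y$ that meet $[-R-2,R+2]$. We check that there are finitely many pictures. The first component has finitely many possibilities, and so has the second up to a bounded translation. If there were infinitely many pictures, two of them, at $y$ and $y'$, would have equal first components, and second components differing by a translation $\eta$ with $0<|\eta|<\min(\varepsilon_0,1)$. On $(0,1)$ we would get
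\[
D_{V-y+\eta}=D_{V-y'}=D_{U-y'}=D_{U-y}=D_{V-y},
\]
contrary to Lemma~\ref{lem:nonconst}.

So two endpoints $y\neq y'$ have the same picture. Apply the claim to the difference of the translates of $\mu_a$ by $-y$ and by $-y'$. It shows that every $\mu_a$ has period $y'-y$. Then $U$ is periodic, which is impossible.
\end{proof}

\begin{proposition}\label{pro:local}
There is $R_0$ such that, if $D_U=D_V$ on $(y-R_0,y+R_0)$, then $U$ and $V$ agree on $[y-1,y+1]$.
\end{proposition}

\begin{proof}
Otherwise there are tilings $U_i,V_i$ that do not agree on $[-1,1]$, although $D_{U_i}=D_{V_i}$ on $(-i,i)$. Pass to a subsequence on which both converge. The two limits have the same distribution, so they are equal by Lemma~\ref{lem:global}. Hence, for large $i$, the tiling $V_i$ agrees on $[-1,1]$ with $U_i+\eta_i$, where $\eta_i\to0$ and necessarily $\eta_i\neq0$. Then $D_{U_i}=D_{U_i+\eta_i}$ on $(0,1)$, contrary to Lemma~\ref{lem:nonconst}.
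\end{proof}

\section{Proof of Theorem~\ref{thm:equal}}\label{sec:equal}

Suppose that there is a sequence of pairs of distinct factors $u\sim_kv$ with $k\to\infty$. Distinct words of length at most $k$ are not $k$-binomially equivalent, so $N\to\infty$ in the notation of Section~\ref{sec:shift}. We pass to subsequences freely. In particular, we assume that $U\to U_\infty$, $V\to V_\infty$ and $L\to L_\infty$.

\subsection{The two factors agree away from their ends}

Taking limits in \eqref{eq:weight} and using the Weierstrass theorem, we get $D_{U_\infty}=D_{V_\infty}$ on $(0,L_\infty)$. Fix a large $n$. By (D3) and Proposition~\ref{pro:local}, the tilings $\sigma^nU_\infty$ and $\sigma^nV_\infty$ agree on $[R_0,\lambda^nL_\infty-R_0]$. Let $z$ be the word formed by their tiles inside this interval. Far enough in the sequence, $z$ occurs in $\sigma^nU$ and in $\sigma^nV$ at nearly the same place, and $N\geqslant n$. So $\sigma^{N-n}(z)$ is a common factor of $u$ and $v$, with margin $O(\lambda^{-n})$.

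Letting $n$ grow slowly, we obtain factorizations
\[
u=pwq,\qquad v=p'wq',\qquad\theta\to0 .
\]
Extend $w$ as far as possible on both sides, which does not increase $\theta$. Then $p$ and $p'$ do not end with the same letter, and $q$ and $q'$ do not begin with the same letter. By Proposition~\ref{pro:shift},
\begin{equation}\label{eq:tiny}
\eta=O(\theta^c)\quad\text{for every }c>0 .
\end{equation}

\subsection{Ends of bounded length}

Suppose that the lengths of $p,p',q,q'$ stay bounded. Then $\ell(p)-\ell(p')$ takes finitely many values. It tends to $0$ by \eqref{eq:tiny}, so it eventually vanishes. When $u$ and $v$ are laid out from the origin, their tiles thus coincide, with a bounded number of exceptions.

As $u\neq v$, some tile $(a,y)$ belongs to only one of them. Take a polynomial $Q$ of bounded degree that is non-zero at $y$ and vanishes at all other left endpoints of exceptional tiles. The sum of $Q$ over the left endpoints of the tiles labeled $a$ is different for $u$ and $v$. By Lemma~\ref{lem:order} this sum has bounded order, which contradicts $k\to\infty$.

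\subsection{Ends of unbounded length}

We may now assume that $\lambda^N\theta\to\infty$. The hypotheses and the lemmas used below are unaffected by exchanging $u$ and $v$, or by reversing all words and reflecting the line. So we may also assume that $\ell(p)=\lambda^N\theta$. By \eqref{eq:tiny}, $\ell(p')/\ell(p)\to1$. Thus $p$ and $p'$ are non-empty, and their last letters differ.

We magnify the left end. Write $\ell(p)=\lambda^{N'}L'$ with $1\leqslant L'<\lambda$, so that $N'\to\infty$. Put $\rho=\lambda^{N'-N}$, so that $\rho\leqslant\theta<\lambda\rho$. Let
\[
W=\sigma^{N-N'}U,\qquad W'=\sigma^{N-N'}(V+\eta),
\]
and assume that $W\to W_\infty$ and $W'\to W'_\infty$. By \eqref{eq:middle} and (D3),
\begin{equation}\label{eq:right}
D_W=D_{W'}\quad\text{on }\bigl(\lambda,(L-\theta)/\rho\bigr).
\end{equation}
Hence $D_{W_\infty}=D_{W'_\infty}$ on $(\lambda,\infty)$. We shall extend this equality to $(0,\infty)$.

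Fix integers $a,m\geqslant J+3$, and write $y_+=\max(y,0)$. By Hermite interpolation there is a weight $\varphi$, of degree less than $a+2m$ and with bounded coefficients, such that
\[
\varphi(y)=y^a+O(y^{a+m})\ \text{ as }y\to0^+,\qquad\varphi(y)=O\bigl((L-y)^m\bigr)\ \text{ as }y\to L^- .
\]
Decompose it as
\[
\varphi=y_+^a\,\chi(y/\rho)+(\varphi-y_+^a)\,\chi(y/\rho)+\varphi\,\chi((L-y)/\rho)+\psi .
\]
The function $\psi$ is supported in $[\theta,L-\theta]$, and the two middle terms have $C^J$-norm $O(\rho^{m-J})$. The right-hand side of \eqref{eq:star} is $O(\eta)$. With \eqref{eq:middle} and \eqref{eq:tiny}, this gives
\[
\bigl\la D_U-D_{V+\eta},\,y_+^a\chi(y/\rho)\bigr\ra=O(\rho^{m-J}).
\]
There is a constant $c_0$, depending only on $C$ and $\lambda$, such that $\|C^{N-N'}\|\leqslant\rho^{-c_0}$. By (D3),
\[
\bigl\la D_W-D_{W'},\,y_+^a\chi(y)\bigr\ra=O\bigl(\rho^{\,m-J-a-c_0}\bigr).
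\]
Choose $m>J+a+c_0$ and take the limit. We find that $D_{W_\infty}-D_{W'_\infty}$ annihilates $y_+^a\chi(y)$ for every $a\geqslant J+3$. By the Weierstrass theorem, it annihilates $g\chi$ for every smooth $g$ with compact support in $(0,\infty)$. It also annihilates $g(1-\chi)$, which is supported in $(\lambda,\infty)$. So $D_{W_\infty}=D_{W'_\infty}$ on $(0,\infty)$.

Fix $n$ with $\lambda^n/2>R_0+1$. By Proposition~\ref{pro:local}, the tilings $\sigma^nW_\infty$ and $\sigma^nW'_\infty$ agree on $[R_0,\infty)$. So, far enough in the sequence, $\sigma^nW$ agrees with $\sigma^nW'+\varepsilon$ on $[\lambda^n/2,3\lambda^{n+1}]$, where $\varepsilon\to0$. By \eqref{eq:right} and (D3), it follows that
\[
D_{\sigma^nW'+\varepsilon}=D_{\sigma^nW}=D_{\sigma^nW'}\quad\text{on }(2\lambda^{n+1},\,2\lambda^{n+1}+1).
\]
Lemma~\ref{lem:nonconst} shows that eventually $\varepsilon=0$.

Eventually we also have $N'\geqslant n$. Applying $\sigma^{N'-n}$, we see that $\sigma^NU$ and $\sigma^N(V+\eta)$ agree on $[\lambda^{N'}/2,\,3\lambda^{N'+1}]$. This interval contains the point $\ell(p)$. The last tile of $p$ in the first tiling and the last tile of $p'$ in the second both end at that point. So $p$ and $p'$ have the same last letter. This contradiction completes the proof. \qed

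\end{document}
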